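\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\OO{\mathcal{O}}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\C{\mathcal{C}}\def\D{\mathcal{D}}
\def\R{\mathcal{R}}\def\T{\mathcal{T}}\def\V{\mathcal{V}}\def\X{\mathcal{X}}
\def\DB{\mathrm{D^b}}\def\HH{\mathrm{HH}}\def\hh{\mathrm{hh}}
\def\RH{\mathrm{RHom}}\def\RG{\mathrm{R}\Gamma}
\def\tr{\operatorname{tr}}\def\Str{\operatorname{Str}}

\title{\sc The Hochschild cohomology of hyper-K\"ahler categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the structure theorems for the cohomology of a compact hyper-K\"ahler manifold hold for the Hochschild cohomology of every geometric non-commutative crepant resolution of a primitive symplectic variety. There is a Beauville--Bogomolov form, and the Fujiki relation, Verbitsky's theorem, hard Lefschetz, the Looijenga--Lunts--Verbitsky theorem and Salamon's relation all hold. For this class of categories, this answers a question and proves a conjecture of Abuaf. We also disprove his two conjectures on limits of hyper-K\"ahler and Calabi--Yau categories.
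\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The cohomology of a compact hyper-K\"ahler manifold is governed by a quadratic form on $H^2$. This form determines the subalgebra generated by $H^2$ \cite{Ve,Bo}. It also determines the Lie algebra generated by the Lefschetz operators \cite{Ve,LL}. In addition, the Betti numbers satisfy a linear relation found by Salamon \cite{Sa}. Guan's bound $b_2\le 23$ for fourfolds \cite{Gu} follows from these facts.

Abuaf \cite{Ab} introduced compact hyper-K\"ahler categories, and constructed them as categorical crepant resolutions of singular symplectic varieties. He asked whether Verbitsky's theorem holds for their Hochschild cohomology \cite[\S1.2]{Ab}. He conjectured Salamon's relation after observing it in one example \cite[\S5.2]{Ab}. He also conjectured that the hyper-K\"ahler and Calabi--Yau conditions are closed in smooth families \cite[\S3.3]{Ab}.

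The closest earlier results concern the singular variety itself. Bakker and Lehn \cite{BL} develop the theory of its second cohomology. Tighe \cite{Ti} finds the Lefschetz Lie algebra of its intersection cohomology when the singularities are isolated. For orbifolds, relations of Salamon type come from Riemann--Roch \cite{FM,Bat}. The Hochschild cohomology of a non-commutative resolution is usually larger than these cohomology groups, and its product is not a cup product of forms. There is also no hyper-K\"ahler metric to work with, and no tangent bundle to which Riemann--Roch could be applied.

\subsection{Overview of the paper}

We work over $\CC$. A \emph{primitive symplectic variety} is a projective variety $Y$ with rational Gorenstein singularities such that $H^1(\OO_Y)=0$ and $H^0(Y_{\rm reg},\Omega^2)$ is spanned by a symplectic form $\sigma$.

\begin{defi}
A \textbf{non-commutative crepant resolution} of $Y$ is a category $\T=\DB(Y,\A)$, where $\A$ is a coherent sheaf of $\OO_Y$-algebras which is maximal Cohen--Macaulay, locally of finite global dimension, and Azumaya on $Y_{\rm reg}$. It is \textbf{geometric} if it has a $Y$-linear admissible embedding in $\DB(\X)$, for some smooth proper Deligne--Mumford stack $\X\to Y$ with projective coarse space.
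\end{defi}

This is Van den Bergh's notion, with a Brauer twist allowed as in \cite{SV}. An embedding in some $\DB(\X)$ is part of the definition of a categorical resolution in \cite{Ab}. The class contains the orbifold resolutions of all primitive symplectic varieties with quotient singularities \cite[\S2.2]{Ab}. In particular it contains the equivariant categories and the non-commutative Hilbert schemes of \cite{Ab}, and the orbifold resolution of the Markushevich--Tikhomirov Prymian.

\begin{theo}\label{main}
Let $\T$ be a geometric non-commutative crepant resolution of a primitive symplectic variety of dimension $2m$. Put $\hh^i=\dim\HH^i(\T)$. There is a non-degenerate quadratic form $q$ on $\HH^2(\T)$, unique up to scalar, with the following properties.
\begin{enumerate}
\item \textup{(Fujiki relation)} For a suitable isomorphism $\int:\HH^{4m}(\T)\to\CC$, we have $\int a^{2m}=q(a)^m$.
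\item \textup{(Verbitsky's theorem)} The subalgebra generated by $\HH^2(\T)$ is
\[\mathrm{Sym}^\bullet\HH^2(\T)\big/\langle a^{m+1}:q(a)=0\rangle.\]
\item \textup{(Hard Lefschetz)} The maps $a^k:\HH^{2m-k}(\T)\to\HH^{2m+k}(\T)$ are all bijective if and only if $q(a)\ne0$.
\item The resulting $\mathfrak{sl}_2$-triples generate the Lie algebra $\mathfrak{so}(\hh^2+2,\CC)$.
\end{enumerate}
Moreover, Salamon's relation holds:
\begin{equation}\label{salamon}
\sum_{j=1}^{2m}(-1)^j(3j^2-m)\,\hh^{2m-j}=\frac m2\,\hh^{2m}.
\end{equation}
\end{theo}

\begin{cor}\label{guan}
If $m=2$, then $\hh^2\le23$. In case of equality, the numbers $\hh^i$ are the Betti numbers of the Hilbert square of a K3 surface.
\end{cor}

The starting point of the proof is that a deformation of $\T$ need not be linear over $\OO_Y$, but remains linear over the constant sheaf of the analytic space $Y$. Thus $H^\bullet(Y,\CC)$ acts on all deformations. In sections 2 and 3 we deduce that $\sigma$ acts on the ring $\HH^\bullet(\T)$ as a differential operator of order two. In section 4 we prove hard Lefschetz for quantizations of $\T$, and carry it back to $\T$ by comparing orders of vanishing. In section 5 we apply these results to the symmetric square of $\T$, and read off \eqref{salamon} from the cube of a twisted class. Riemann--Roch plays no part in this computation.

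The sheaf $\A$ is needed for the degree bounds in section 4. We do not prove the theorem for hyper-K\"ahler categories which have no such presentation.

The last section is independent of the others. It shows that the two closedness conjectures of \cite{Ab} fail, already for K3 surfaces.

\begin{theo}\label{limit}
Let $X$ be a smooth projective variety with a non-constant morphism $\PP^r\to X$, where $r\in\{1,2\}$. There are a smooth projective family $\X\to\mathbb A^1$ and an $\mathbb A^1$-linear admissible subcategory $\D\subset\DB(\X)$ such that:
\begin{itemize}
\item for $b\ne0$, there is an equivalence $\DB(X)\simeq\D_b$ sending $\OO_X$ to $\OO_{\X_b}$;
\item $\D_0$ is not Calabi--Yau of any dimension.
\end{itemize}
If $r=2$, we may also require $\OO_{\X_0}\in\D_0$.
\end{theo}

\section{Hochschild complexes in the analytic topology}

Until section 6, $\T=\DB(Y,\A)$ is as in Theorem \ref{main}. Put $R=\HH^\bullet(\T)$ and $V=\HH_\bullet(\T)$.

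The reduced trace identifies the bimodule $\A$ with its Grothendieck dual, since both are reflexive sheaves and this holds on $Y_{\rm reg}$. Hence $\T$ is Calabi--Yau. Cap product with a class $\Omega\in V_{2m}$ gives $R^i\simeq V_{2m-i}$, and likewise over affine open subsets of $Y$. We identify $R$ with $V$ in this way, and we identify an element of $R$ with the operator of multiplication by it. The algebra $R$ is graded commutative and Frobenius, with $R^0=\CC$ and trace $\int:R^{4m}\to\CC$. Let $g$ be the operator equal to $k$ on $V_k$.

\subsection{A local model}

Embed $Y$ in a projective space $\PP$. Choose a finite graded free resolution of $\bigoplus_{j\ge0}H^0(\A(j))$ over the homogeneous coordinate ring of $\PP$, with $1$ among the generators. It carries a strictly unital $A_\infty$-structure linear over that ring \cite{Bu}. We obtain a finite complex of vector bundles $\B=\OO_\PP\oplus\overline\B$ in non-positive degrees, which is an $\OO_\PP$-linear $A_\infty$-algebra quasi-isomorphic to $\A$.

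Consider the normalized Hochschild cochains of $\B$ over $\CC$ which are polydifferential operators, and the normalized chains completed along the diagonal. Let $\C$ and $\V$ be their Dolbeault complexes. For chains, we take the Dolbeault complex before passing to the limit over jets. These are complexes of fine sheaves on $\PP$, with finitely many tensor products in each degree. The braces, the cup and cap products, the Lie derivative and Connes' operator $B$ are defined by their usual formulas.

\begin{lem}\label{model}
\begin{enumerate}
\item The complex $\Gamma(\PP,\C)$ computes the algebra $R$, and $\Gamma(\PP,\V)$ computes the mixed complex of $\T$.
\item The cohomology sheaves $\R^i$ of $\C$ are the analytified Hochschild cohomology sheaves of $\A$. They are coherent $\OO_Y$-modules and vanish for $i\notin[0,2m]$. Cap product with $\Omega$ is a quasi-isomorphism $\C[2m]\to\V$.
\item If $Z\subset Y$ is a closed analytic subset of dimension at most $d$, the complex of sheaves $\RG_Z\C$ lies in degrees $\ge2m-d$.
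\end{enumerate}
\end{lem}

\begin{proof}
First work algebraically on an affine open set $\operatorname{Spec}O$ where $\B$ is free. Filter the bar construction by the number of factors in $\overline\B$ plus their total homological degree. This filtration is finite in each degree. Its graded pieces give shifts of $\B\otimes_OO^{\otimes\Theta}$ for chains and of $\mathrm{Hom}_O(O^{\otimes\Theta},\B)$ for cochains, where $\Theta$ is a subdivided simplicial circle.

Let $I\subset O^{\otimes\Theta}$ be the ideal of the diagonal. Then $I^j/I^{j+1}\simeq\Omega^j_O[j]$. By the Hochschild--Kostant--Rosenberg theorem, $O^{\otimes\Theta}\to O^{\otimes\Theta}/I^j$ is a quasi-isomorphism of complexes of projective $O$-modules for $j>\dim\PP$. Therefore completing the chains, or restricting to polydifferential cochains, does not change the cohomology. The same description shows that $\C$ and $\V$ compute the analytifications.

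These comparisons commute with restriction and with the operations. Assertion 1 now follows from GAGA and from Zariski descent for Hochschild chains and cochains \cite{Ke,LV}. Assertion 2 follows from the Calabi--Yau duality on affine open sets.

Finally, a projective bimodule resolution of $\A$ represents $\C$ locally by a complex in non-negative degrees whose terms are summands of finite sums of copies of $\A$. These terms are maximal Cohen--Macaulay, which gives 3.
\end{proof}

As $\C$ and $\V$ are acyclic outside $Y$, the ring $H^\bullet(Y,\CC)$ acts on their hypercohomology. It also acts on that of the cyclic complexes $\V[[u]]$ and $\V((u))$, where $u$ has degree $2$. This action commutes with every morphism of complexes of sheaves.

\subsection{Hodge theory}

Since $Y$ has rational singularities, $H^2(Y,\CC)$ is a pure Hodge structure with $H^{2,0}=\CC\sigma$ \cite{BL}. Let $\omega$ be the hyperplane class. Let $U_k\subset\PP$ be the complement of a general linear subspace of codimension $k\ge1$.

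\begin{lem}\label{hodge}
The periodic cyclic homology of $\T$ can be identified with $V((u))$, and its negative cyclic homology with $V[[u]]$, so that the following hold.
\begin{enumerate}
\item The classes $\sigma,\omega,\bar\sigma$ act as $u^2e$, $uN$, $t$. Here $e,N,t$ are commuting operators on $V$ of $g$-degrees $2,0,-2$, and $e^{m+1}=0$. The operator $t$ is the image of $\bar\sigma$ under $H^2(\OO_Y)\to R^2$.
\item There is an antilinear involution of $V$ which exchanges $V_k$ and $V_{-k}$. Up to non-zero scalars, it exchanges $e$ and $t$ and fixes $N$.
\item The kernel of the restriction $V((u))\to H^\bullet(U_k,\V((u)))$ lies in $N^kV((u))$.
\end{enumerate}
\end{lem}

\begin{proof}
The periodic cyclic homology of $\X$ is the cohomology of its inertia stack. It is the complexification of topological K-theory, with its pure Hodge structure, and the projector onto $\T$ is a morphism of Hodge structures \cite{HLP}.

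Dominate each component of the inertia stack by a smooth projective variety. Pull back objects to these varieties, and separate the eigenspaces of the tautological automorphism. This gives a smooth projective scheme $p:X\to Y$ and a $Y$-linear functor $\T\to\DB(X)$ which is injective on periodic cyclic homology. The image in $H^\bullet(X,\CC)$ is stable under conjugation and under the grading that gives $H^{i,j}$ degree $i-j$. Its graded pieces are the $V_k$. It is a direct summand as a $\CC[\omega]$-module, because the projector commutes with $\otimes\OO_Y(1)$ and the pull-back is split by a multiple of the push-forward on each component.

This injection comes from a morphism of sheaves. Indeed, let $G$ be a bounded complex of vector bundles representing the image of $\A$. The functor gives an $\OO_\PP$-linear $A_\infty$-morphism from $\B$ to the direct image of the Dolbeault algebra of $\mathcal End(G)$. After choosing connections on $G$, the map from cyclic chains of this algebra to forms on $X$ is the Chern--Weil trace (see \cite{BW}). That trace is a differential operator in each argument, so it extends to completed chains. We get a morphism $\V((u))\to\mathrm Rp_*\CC((u))$.

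Thus $H^\bullet(Y,\CC)$ acts by cup product in $H^\bullet(X,\CC)$, which proves 1 and 2. For 3, it suffices to show that the kernel of $H^\bullet(X)\to H^\bullet(p^{-1}U_k)$ lies in $\omega^kH^\bullet(X)$. By the decomposition theorem \cite{BBD}, we may replace $\mathrm Rp_*\CC$ by a perverse summand $Q$. In degrees $i\ge k$, hard Lefschetz makes all of $H^i(Q)$ divisible by $\omega^k$. In degrees $i<k$, the kernel is the image of the Gysin map from the linear section. By weak Lefschetz, the source of that map is restricted from $H^{i-2k}(Q)$. Its image is therefore $\omega^kH^{i-2k}(Q)$.
\end{proof}

\begin{lem}\label{rank}
\begin{enumerate}
\item The rank of $t^m$ on $V_k$ is at most $h^0(Y_{\rm reg},\Omega^k)$.
\item The map $e^m:V_0\to V_{2m}$ is non-zero. In particular $e:R^2\to R^0=\CC$ is non-zero.
\item If $a\in R^2$ and $e(a)\ne0$, the bivector defined by $a$ on $Y_{\rm reg}$ is a non-zero multiple of $\sigma^{-1}$.
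\end{enumerate}
\end{lem}

\begin{proof}
The class $t^m$ is a non-zero element of $H^{2m}(\OO_Y)$, and $2m=\dim Y$. So for $v\in V_k$, the class $t^mv$ depends only on the section of $\mathcal H^{-k}(\V)$ defined by $v$. It vanishes if this section is torsion. On $Y_{\rm reg}$ we have $\mathcal H^{-k}(\V)=\Omega^k$, which proves 1.

The class $t^m[\A]\in V_{-2m}=H^{2m}(\A/[\A,\A])$ is non-zero, as the reduced trace shows. Conjugation gives 2.

If the bivector of $a$ vanishes, then $t^ma=0$, so $e(a)t^m=e(t^ma)=0$ and $e(a)=0$. Since $H^0(Y_{\rm reg},\wedge^2T)=\CC\sigma^{-1}$, this proves 3.
\end{proof}

\section{The symplectic form as a differential operator}

\subsection{Deformations and periods}

Let $(\Lambda,\mathfrak m)$ be the complete graded ring of functions on $R[2]$, and let $x\in R\otimes\Lambda$ be the tautological element. A Maurer--Cartan element $\gamma\in\Gamma(\C)\widehat\otimes\mathfrak m$ deforms our complexes of sheaves to $\C_\gamma$ and $\V_\gamma$.

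We use Getzler's connection \cite{Ge}. For a vector field $\xi$ on the base, it is a morphism of periodic complexes
\[\nabla_\xi=\xi\pm u^{-1}(\xi\gamma)\cap(-)+S(\xi\gamma),\]
where $S$ is a local operation, linear in $\xi\gamma$ and independent of $u$. It is flat on cohomology. The next lemma is the usual unobstructedness theorem (compare \cite{Bar,KKP}). We include the proof because we need it in the present model.

\begin{lem}\label{btt}
There is a Maurer--Cartan element $\gamma$ with linear term $\pm x$. The cohomology of $\Gamma(\C_\gamma)$ and of $\Gamma(\V_\gamma)$ is free over $\Lambda$, and $\C_\gamma[2m]\simeq\V_\gamma$.

Under the flat trivialization, the negative cyclic homology is $\phi\cdot(V[[u]]\widehat\otimes\Lambda)$ for a matrix $\phi$ with $\phi(0)=1$. If $u$ and the coordinates of $x$ have weight one, then
\begin{equation}\label{phi}
\phi=\exp(x/u)+(\text{terms of positive weight}).
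\end{equation}
\end{lem}

\begin{proof}
Suppose $\gamma$ is given modulo $\mathfrak m^k$, with $k\ge2$. Let $E$ be the Euler vector field. The operator $\nabla_E$ acts by $j$ on the $j$-th graded piece of the $\mathfrak m$-adic filtration. Its kernel therefore trivializes the periodic complex, as a complex of sheaves.

So periodic homology has dimension $\dim V\cdot\dim\Lambda/\mathfrak m^k$ over $\CC((u))$. This is a lower bound for the dimension of $H^\bullet\Gamma(\V_\gamma)$, and the $\mathfrak m$-adic filtration shows that it is an upper bound too. Hence this module is free and the Hodge spectral sequence degenerates. Lift $\Omega$ to a cycle. Cap product with the lift is a quasi-isomorphism modulo $\mathfrak m$, so it is a quasi-isomorphism. Thus $H^\bullet\Gamma(\C_\gamma)$ is free.

Let $o$ be the obstruction to extending $\gamma$. It is a homogeneous polynomial of degree $k$. Each partial derivative $\partial_i\gamma$ is a cocycle modulo $\mathfrak m^{k-1}$, and the obstruction to lifting it is $\partial_io$. Freeness gives $\partial_io=0$ for all $i$, so $o=0$.

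Finally, choose a frame $\phi$ of negative cyclic homology with $\phi(0)=1$. For the right choice of sign, Getzler's formula says that $\phi^{-1}E\phi$ is $x/u$ plus terms of positive weight. This gives \eqref{phi}.
\end{proof}

\begin{prop}\label{order}
There is a vector field $\xi$ of degree zero on $\operatorname{Spf}\Lambda$ such that $ue+\xi$ preserves negative cyclic homology, and
\begin{equation}\label{xi}
\xi(x)=-\tfrac12[[e,x],x]+O(x^3).
\end{equation}
In particular, $e$ is a differential operator of order at most two on the algebra $R$.
\end{prop}

\begin{proof}
The action of $\sigma$ commutes with the trivialization, which is a morphism of sheaves. So it is the constant operator $u^2e$. It preserves negative cyclic homology. Modulo $u$, it is cap product with $\sigma\cdot1\in H^2\Gamma(\C_\gamma)$.

The classes $\partial_i\gamma$ form a basis of $H^\bullet\Gamma(\C_\gamma)$. We can therefore choose $\xi$ so that
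\[u^2\phi^{-1}e\phi+u\,\phi^{-1}\xi(\phi)\equiv0\pmod u.\]
By \eqref{phi}, the first term is $\frac12[[e,x],x]+O(x^3)$ modulo $u$. The lowest order part of the second term is multiplication by the lowest order part of $\xi(x)$. This proves \eqref{xi}. By polarization, $[[e,r],r']$ is a multiplication operator for all $r,r'\in R$.
\end{proof}

Since $e(1)=0$, it follows that $[e,a]-e(a)$ is a derivation of $R$ for every $a\in R^2$.

\subsection{Poisson classes}

\begin{defi}
A \textbf{Poisson class} is an element $\pi\in R^2$ with $e(\pi)\ne0$ and $[[e,\pi],\pi]=-2\pi$.
\end{defi}

\begin{lem}
A Poisson class exists.
\end{lem}

\begin{proof}
The Lie algebra generated by $R^2$, $e$ and $g$ is algebraic, and is graded by $\operatorname{ad}g$. Its elements of degree $2j$ are differential operators of order at most $j+1$. Its part of degree $-2$ is therefore $R^2$. Write it as $\mathfrak l\ltimes\mathfrak n$, where $\mathfrak n$ is the unipotent radical and $\mathfrak l$ is reductive and contains $g$. Write $e=e_0+e_1$ accordingly.

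For $a\in R^2$, the operator $[e_1,a]$ is nilpotent, so it kills $R^0$. Thus $e_0=e\ne0$ on $R^2$. The graded Jacobson--Morozov theorem gives a triple $(e_0,h_0,f)$ in $\mathfrak l$ with $f\in R^2$. The element $1$ is a highest weight vector in the image of $e_0$, so $h_0(1)\ne0$.

On each quotient of the lower central series of $\mathfrak n$, the image of $\operatorname{ad}e_0$ is complementary to the kernel of $\operatorname{ad}f$. By induction on this series, there is $n\in\exp\mathfrak n_0$ such that $nen^{-1}-e_0$ commutes with $f$. Put $\pi=n^{-1}fn$. Then $[e,\pi]=n^{-1}h_0n$, and $\pi$ is a Poisson class.
\end{proof}

\section{Quantization and hard Lefschetz}

From now on we restrict the parameter $x$ to $R^2$ and set $u=1$. The Hodge filtration at $x$ is then $F_k(x)=\phi(x)V_{\ge k}$. Let $W$ be the monodromy filtration of $N$ on $V$. It is characterized by $NW_k\subset W_{k-2}$ and $N^k:\mathrm{gr}^W_k\simeq\mathrm{gr}^W_{-k}$.

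\subsection{The Hochschild complex of a quantization}

The first step of the next proof shows that the Hochschild complex of a quantization satisfies the support conditions of a perverse sheaf, up to torsion. It is modelled on Kaledin's semismallness theorem \cite{Ka} and on the work of Etingof and Schedler on Poisson homology \cite{ES}.

\begin{prop}\label{quant}
Let $x(s)=s^ra+O(s^{r+1})$ be a formal arc in $R^2$, with $r\ge1$ and $e(a)\ne0$. Then, over $\CC((s))$, we have $V=F_k(x(s))\oplus W_{k-1}$ for all $k$.
\end{prop}

\begin{proof}
Let $\C_s[2m]\simeq\V_s$ be the deformed complexes over $\CC[[s]]$. By Lemma \ref{rank}, the class $a$ induces the symplectic Poisson bracket on $Y$, up to scalar. Let $Y_d$ be the closed set where this bracket has rank at most $d$. Kaledin \cite{Ka} proves that $\dim Y_d\le d$.

\medskip\noindent\emph{Step 1: the sheaf $s^r\mathcal H^i(\C_s)$ is supported on $Y_{2m-i}$.}

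Work near a point where the rank is $d$. Darboux's argument gives functions $z_1,\dots,z_d$ with constant non-degenerate brackets. Suitable linear combinations $\theta_j\in\R^1$ of the classes $[a,z_l]$ satisfy
\[[\theta_j,z_l]=\delta_{jl},\qquad[\theta_j,\theta_l]=0,\qquad[\theta_j,a]=0.\]
Multiplication by the $\theta_j$ and the operators $[z_l,-]$ generate a Clifford algebra. Hence $\R^\bullet=\wedge^\bullet(\theta_1,\dots,\theta_d)\otimes\R'$, where $\R'$ is the common kernel of the $[z_l,-]$. The sheaf $\R'$ is coherent and lies in degrees $\le2m-d$.

We have $a=a_0+a'$, where $a_0$ is a non-degenerate constant bivector in the $\theta_j$, and $a'\in\R'$ commutes with the $\theta_j$. The flows of the $\theta_j$ identify small Stein neighbourhoods with products of a $d$-dimensional polydisc and a slice. They identify $\R'$ with a pull-back from the slice, and $[a_0,-]$ with the de Rham differential of the polydisc. By the Poincar\'e lemma, the sections of $(\R^\bullet,[a,-])$ over such a neighbourhood have no cohomology in degrees $i>2m-d$.

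Let $c$ be a cocycle of $\C_s$ there, of degree $i>2m-d$. Its reduction modulo $s$ is $[a,-]$-closed in $\R^i$, hence exact. So $s^rc$ is cohomologous to $s^{r+1}c'$ for another cocycle $c'$. Iterating and using completeness, we find that $s^rc$ is exact. This proves Step 1.

\medskip\noindent\emph{Step 2: Connes' operator is trivial after inverting $s$.}

Lemma \ref{model} and completeness show that $\RG_{Y_{2m-i}}\C_s$ lies in degrees $\ge i$. With Step 1 this gives
\[\mathrm{Ext}^{<0}\big(s^r\mathcal H^i(\C_s)[-i],\C_s\big)=0\]
in sheaves of $\CC[[s]]$-modules. The complex $\C_s$ is cohomologically bounded. So the dg algebra $\mathsf E=\RH(\V_s,\V_s)[s^{-1}]$ has no negative cohomology.

Connes' operator defines a morphism of dg algebras $\CC[B]/B^2\to\mathsf E$, with $B$ in degree $-1$. It factors through $\tau^{\le0}\mathsf E\simeq H^0(\mathsf E)$, so it is homotopic to the augmentation. This trivializes $B$ simultaneously on every diagram of $\mathsf E$-modules. Apply it to $\RG(\PP,\V_s)[s^{-1}]$, to the action of $\omega$ on it, and to the restrictions to the $U_k$. These complexes are cohomologically bounded, so passing to periodic complexes commutes with inverting $s$.

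We obtain a grading $V((s))=\bigoplus V'_k$ which splits $F(x(s))$, with
\[V'_k\simeq H^{-k}(\PP,\V_s)[s^{-1}],\qquad NV'_k\subset V'_{k-2}.\]
It is compatible with restriction to the $U_k$.

\medskip\noindent\emph{Step 3: conclusion.}

The set $U_k$ is a union of $k$ affine open sets, and $\V$ has coherent cohomology in non-positive degrees. Thus $H^i(U_k,\V)=0$ for $i\ge k$, and by completeness the same holds for $\V_s$. So $V'_{-k}$ restricts to zero on $U_k$.

The flat trivialization commutes with restriction. Lemma \ref{hodge} therefore gives $V'_{-k}\subset N^kV((s))$. Hence $N^k:V'_k\to V'_{-k}$ is surjective, and it is bijective because $\dim V_k=\dim V_{-k}$. It follows that $W_{k-1}((s))=\bigoplus_{i<k}V'_i$.
\end{proof}

\subsection{Two commuting triples}

\begin{theo}\label{triples}
Let $\pi$ be any Poisson class. Put $h=[e,\pi]$ and $h'=g-h$. Then $(e,h,\pi)$ is an $\mathfrak{sl}_2$-triple. There is an operator $e'$ such that $(e',h',t)$ is an $\mathfrak{sl}_2$-triple commuting with the first. Moreover $\tr(h|V_k)=\tr(h'|V_k)$ for all $k$.
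\end{theo}

\begin{proof}
We first show that
\begin{equation}\label{ineq}
\tr(h|V_{\ge k})\ge\tfrac12\tr(g|V_{\ge k})\qquad\text{for all }k.
\end{equation}
Let $\Delta(x)$ be the determinant of $\phi(x):V_{\ge k}\to V/W_{k-1}$. By Proposition \ref{quant}, this power series is non-zero. Let $\Delta_d$ be its lowest homogeneous part, of degree $d$.

We have $\Delta_d(\pi)\ne0$. Otherwise, on the blow-up of the origin, the strict transform of $\{\Delta=0\}$ would pass through $[\pi]$. Then $\Delta$ would vanish on an arc $s^r\pi+O(s^{r+1})$, contrary to the same proposition.

By \eqref{phi}, the component of $\phi$ from $V_i$ to $V_j$ vanishes to order at least $(i-j)/2$. The subspace $W_{k-1}$ is graded and stable under conjugation, so $g$ has trace zero on $V/W_{k-1}$. Therefore $d\ge\frac12\tr(g|V_{\ge k})$.

By Proposition \ref{order}, the matrix $A=\phi^{-1}e\phi+\phi^{-1}\xi(\phi)$ preserves $V_{\ge k}$. The operator $e$ preserves $W$ and is nilpotent. Differentiating the determinant gives
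\[\xi(\Delta)=\tr(A|V_{\ge k})\,\Delta,\qquad\tr(A|V_{\ge k})=\tr([e,x]\,|\,V_{\ge k})+O(x^2).\]
Take the terms of degree $d+1$ and evaluate at $x=\pi$. By \eqref{xi}, the quadratic part of $\xi$ has value $\pi$ there. Euler's formula then gives $d=\tr(h|V_{\ge k})$. This proves \eqref{ineq}.

Summing \eqref{ineq} over $k$ gives $\tr(hg)\ge\frac12\tr(g^2)$. The operator $h'$ commutes with $\pi$, so $\tr(hh')=\tr(e[\pi,h'])=0$. Hence
\[\tr(h^2)\ge\tr(h'^2).\]

We now prove the opposite inequality. For a nilpotent operator $y$ with Jordan blocks of sizes $n_i$, put $\nu(y)=\sum(n_i^3-n_i)/3$. This is the trace of the square of the neutral element of a triple containing $y$. It is strictly increasing for the closure order on nilpotent orbits.

By Morozov's lemma there is a triple $(e_0,h,\pi)$. Since $e-e_0$ commutes with $\pi$, the operator $e$ lies in the Slodowy slice at $e_0$. Therefore $\tr(h^2)=\nu(e_0)\le\nu(e)$, with equality only if $e=e_0$.

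Next, $h'$ is semisimple with integral eigenvalues. We have $[h',t]=-2t$, because $t$ commutes with $e$ and $\pi$. Decompose $V$ into $h'$-graded Jordan blocks for $t$. A block of size $n$ on which $h'$ has mean $c$ contributes $(n^3-n)/3+nc^2$ to $\tr(h'^2)$. So $\nu(t)\le\tr(h'^2)$, with equality only if every $c$ is zero.

Finally $\nu(e)=\nu(t)$ by conjugation. We have obtained
\[\tr(h^2)\le\nu(e)=\nu(t)\le\tr(h'^2)\le\tr(h^2).\]
All of these are equalities, which gives the two triples. The first commutes with $h'$ and $t$, hence with $e'$. Each inequality \eqref{ineq} is also an equality, which gives the last assertion.
\end{proof}

\subsection{The Beauville--Bogomolov form}

\begin{proof}[Proof of assertions 1--4 of Theorem \ref{main}]
The eigenvalues of $h$ and $h'$ are at most $m$, since $e^{m+1}=t^{m+1}=0$. Both operators are thus equal to $m$ on $R^0$. So $m-h$ and $m-h'$ are derivations. They define a multiplicative bigrading of $R$ by non-negative integers, whose sum is the degree.

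The part of bidegree $(0,2)$ is $e^mV_{-2}$, which is conjugate to $t^mV_2$. The operator $t^m$ is injective on the part of bidegree $(2,0)$. By Lemma \ref{rank}, both parts have dimension at most one. Hence
\[R^2=\CC\pi\oplus M\oplus\CC t,\]
where $M$ has bidegree $(1,1)$. The same argument gives $R^1=0$, as $Y_{\rm reg}$ has no non-zero one-forms.

For $b\in M$, put $D_b=[e,b]$. This is a nilpotent derivation of bidegree $(-1,1)$. There is a symmetric form $q_M$ on $M$ such that
\[D_b\pi=-b,\qquad D_bb'=q_M(b,b')\,t,\qquad D_bt=0.\]
For $a=y\pi+b+zt$, define
\[q(a)=q_M(b,b)+2yz.\]
The automorphisms $\exp D_b$ preserve $q$ and $\int$. If $y\ne0$, one of them carries $a$ to $y\pi+\frac{q(a)}{2y}t$.

Theorem \ref{triples} gives $\pi^{m+1}=t^{m+1}=0$ and $\pi^mt^m\ne0$. It also shows that $y\pi+zt$ satisfies hard Lefschetz when $yz\ne0$. This proves the Fujiki relation, and with it the uniqueness of $q$. Hard Lefschetz for $\pi+t$ says that $q^m$ has non-degenerate Hessian at that point. So $q$ is non-degenerate.

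If $M=0$, all the assertions are now clear, with $\mathfrak{so}(4)=\mathfrak{sl}_2\times\mathfrak{sl}_2$. Assume $M\ne0$, so that $q$ is irreducible.

\medskip\noindent\emph{Verbitsky's theorem.} We have $a^{m+1}=0$ when $q(a)=0$ and $y\ne0$, hence on the whole quadric. The quotient of $\mathrm{Sym}^\bullet R^2$ by these relations is Gorenstein, with socle in polynomial degree $2m$ \cite{Bo}. Its map to $R$ is non-zero on the socle, so it is injective.

\medskip\noindent\emph{Hard Lefschetz.} The determinant of $a^k:V_k\to V_{-k}$ does not vanish where $y\,q(a)\ne0$. So it is a non-zero multiple of $y^iq(a)^j$. By the last assertion of Theorem \ref{triples}, it is invariant under the torus generated by $h-h'$. This torus fixes $q$ and rescales $y$, so $i=0$. The converse follows from the Fujiki relation.

\medskip\noindent\emph{The Lie algebra.} Let $b\in M$ with $q(b)\ne0$. The Weyl element of the triple $(e,h,\pi)$ takes $b$ to $\pm D_b$ and $g$ to $h'-h$. Thus the derivations $D_b$ and $h-h'$ belong to an $\mathfrak{sl}_2$-triple. The multiplication tensor of $R$ is a highest weight vector of weight zero for this triple, so the third element is also a derivation. (For arguments of this kind, see \cite{LL,Ta}.) On $R^2$ these triples generate $\mathfrak{so}(q)$. Hence every element of $\mathrm{SO}(q)$ is induced by an algebra automorphism of $R$.

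Let $\Lambda_a$ be the dual Lefschetz operator of $a$. Every non-degenerate plane in $R^2$ is conjugate under $\mathrm{SO}(q)$ to $\langle\pi,t\rangle$, and there $\Lambda_{y\pi+zt}=y^{-1}e+z^{-1}e'$. So the $\Lambda_a$ commute with each other. An automorphism exchanging $\pi$ and $t$ exchanges $e$ and $e'$. So all the $\Lambda_a$ have order at most two.

Consequently each $[\Lambda_a,a']$ is a scalar plus a derivation. It normalizes $R^2$ and the span of the dual Lefschetz operators. The Lie algebra $\mathfrak g$ generated by the triples therefore has only the degrees $-2,0,2$, with $\mathfrak g_{-2}=R^2$.

It preserves the subalgebra generated by $R^2$, and its image there is $\mathfrak{so}(\hh^2+2)$ by \cite[\S2]{LL}. The kernel is a graded ideal with no part of degree $-2$. By $\mathfrak{sl}_2$-symmetry it has no part of degree $2$, so it is central. As $\mathfrak g$ is perfect and the quotient is semisimple, the kernel is zero.
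\end{proof}

\section{Salamon's relation}

\subsection{The symmetric square}

The variety $Y_2=(Y\times Y)/\mathfrak S_2$ is primitive symplectic. The algebra $(\A\boxtimes\A)\rtimes\mathfrak S_2$ defines a non-commutative crepant resolution $\T_2$ of it. This resolution embeds in $\DB([\X\times\X/\mathfrak S_2])$, so all our results apply to it. Let $e_2$ be the operator given by $\sigma\otimes1+1\otimes\sigma$.

Let $\delta\in R\otimes R$ be the Casimir element of the Frobenius form. The next lemma is the categorical form of a formula of Lehn and Sorger \cite{LS}.

\begin{lem}
We have $\HH^\bullet(\T_2)=\mathrm{Sym}^2R\oplus R\tau$, where $\tau$ has degree $2m$. The first summand acts on the second through the multiplication $\mu:R\otimes R\to R$. For a suitable normalization of $\tau$, we have $\tau^2=\delta$.
\end{lem}

\begin{proof}
The Hochschild cohomology of the skew group algebra is graded by $\mathfrak S_2$. Before taking invariants, Calabi--Yau duality identifies its twisted part with the Hochschild homology of $\T\otimes\T$ with coefficients in the transposition. This is $V$, with $R\otimes R$ acting through $\mu$. So it is a free $R$-module on a generator $\tau$ of degree $2m$.

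At a general point of the diagonal, $\tau$ generates the determinant of the normal bundle. The transposition acts on it by $(-1)^{2m}=1$. Thus all of $R\tau$ is invariant.

The Frobenius form of $\T_2$ is non-degenerate on $R\tau$. So the form $r\mapsto\int_{\T_2}\tau\cdot r\tau$ is a non-zero multiple of $\int r$. It follows that $\int_{\T_2}\tau^2w$ is a fixed non-zero multiple of $\int\mu(w)$, for all $w\in\mathrm{Sym}^2R$. This characterizes $\delta$ up to scalar.
\end{proof}

\subsection{The cube of the twisted class}

\begin{proof}[Proof of \eqref{salamon}]
The operator $e_2$ is a cup product on the inertia stack. It therefore preserves the two summands, and it equals $e\otimes1+1\otimes e$ on the first. Hence $\pi_2=\pi\otimes1+1\otimes\pi$ is a Poisson class. By Theorem \ref{triples}, we get a triple $(e_2,h_2,\pi_2)$.

Since $2m-h_2$ is a derivation, $h_2$ acts on $R\tau$ as $h$ plus a constant. The constant is zero, because both operators are traceless. Also $\pi_2$ acts on $R\tau$ as $2\pi$. A triple is determined by these two of its elements, so
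\[e_2(r\tau)=\tfrac12e(r)\,\tau.\]
In particular $e_2(\tau)=0$. As $e_2$ has order two and kills $1$, we get
\[e_2(\tau^3)=3\,e_2(\tau^2)\,\tau.\]

Let $\chi=\sum(-1)^i\hh^i$, and let $\eta\in R^{4m}$ satisfy $\int\eta=1$. Then $\mu(\delta)=\chi\eta$, so $\tau^3=\chi\eta\tau$. The last identity becomes
\[\tfrac12\chi\,e(\eta)=6\,\mu\big((e\otimes1)\delta\big).\]
Multiply by $\pi$ and integrate. The class $\eta$ is a lowest weight vector of weight $-m$, so $\pi e(\eta)=m\eta$. For any even operator $A$, we have $\int\mu((A\otimes1)\delta)=\Str A$, the supertrace. We obtain
\[m\chi=12\Str(\pi e)=6\Str(h^2).\]

By conjugation, $e$ and $t$ have the same Jordan type on the even part of $V$, and likewise on the odd part. So $\Str(h^2)=\Str(h'^2)$. Since $\Str(hh')=0$, this gives $3\Str(g^2)=m\chi$. In other words
\[\sum_{j=-2m}^{2m}(-1)^j(3j^2-m)\,\hh^{2m-j}=0.\]
The symmetry $\hh^{2m-j}=\hh^{2m+j}$ turns this into \eqref{salamon}.
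\end{proof}

\begin{proof}[Proof of Corollary \ref{guan}]
We saw that $\hh^1=0$. So \eqref{salamon} reads $\hh^4+\hh^3=46+10\,\hh^2$. Verbitsky's theorem gives $\hh^4\ge\hh^2(\hh^2+1)/2$. Therefore $2\,\hh^3\le(23-\hh^2)(\hh^2+4)$, and $\hh^2\le23$. If $\hh^2=23$, then $\hh^3=0$ and $\hh^4=276$.
\end{proof}

\section{Limits of hyper-K\"ahler categories}

We glue an exceptional object to $\DB(X)$ and then remove a different one. Alexeev and Kuznetsov \cite{AK} use related exceptional objects to study degenerations of curves.

\begin{proof}[Proof of Theorem \ref{limit}]
Let $S=\mathbb A^1$, and let $j:\PP^r\times S\to X\times S$ be the given finite morphism. Choose a point $z$ and a hyperplane $L$ of $\PP^r$ with disjoint images in $X$. Put
\[E'=\OO_{\{z\}\times S}[-r],\qquad N'=\OO_{L\times\{0\}}(-1)[-2],\qquad E=j_*E',\qquad N=j_*N'.\]
The objects $E$ and $N$ have disjoint supports.

A section of a line bundle $\mathcal M$ on $\PP^r\times S$ defines an extension of $\mathcal M^{-1}$ by $\OO_{\PP^1}(-2)$ on $\PP^r\times S\times\PP^1$. The direct image of this extension is the Koszul complex of the section, shifted by $[-1]$. Taking tensor products and sums, we get a vector bundle on $\PP^r\times S\times(\PP^1)^2$ with direct image $E'\oplus N'$. Let $Z$ be its projectivization. It is smooth and projective over $S$, with rational fibres. The direct image of $\OO_Z(1)$ on $X\times S$ is $E\oplus N$.

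Embed $Z$ over $X\times S$ in $X\times S\times\PP^n$, in codimension at least two. Let $\X$ be the blow-up along $Z$, with projection $f:\X\to X\times S$. We identify $\DB(X\times S)$ with its image under $f^*$. Let $P$ be the pull-back of $\OO_Z(1)$ to the exceptional divisor, viewed as a sheaf on $\X$. Writing $\RH$ relative to $S$, Orlov's blow-up formula \cite{Or} gives
\[\RH(P,P)=\OO_S,\qquad\RH(P,T)=0,\qquad\RH(T,P)=\RH(T,E\oplus N)\]
for all $T\in\DB(X\times S)$.

Let $Q$ be the cone of the natural map $E\to P$. Then
\[\RH(T,Q)=\RH(T,N),\qquad\RH(Q,T)=\RH(E,T)[-1].\]
In particular $\RH(E,Q)=0$, so $\RH(Q,Q)=\RH(P,Q)=\OO_S$. Thus $Q$ is relatively exceptional. Let $\D$ be the left orthogonal of $Q$ in the $S$-linear category generated by $\DB(X\times S)$ and $P$. It is admissible and $S$-linear, and its formation commutes with base change \cite{Ku}.

For $b\ne0$ we have $N_b=0$, and so $\D_b=f_b^*\DB(X)$.

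At $b=0$, the category $\D_0$ contains $E_0$. It also contains the fibre $F$ of the coevaluation map $N_0\to\RH(N_0,Q_0)^\vee\otimes Q_0$. The formulas above give
\[\RH(E_0,F)=0,\qquad\RH(F,E_0)=\RH(N_0,N_0)\otimes\RH(E_0,E_0)\ne0.\]
Orthogonality is symmetric in a Calabi--Yau category, so $\D_0$ is not Calabi--Yau. Finally, if $r=2$ then $L$ is a line and $\RG(N_0)=0$. Hence $\OO_{\X_0}\in\D_0$.
\end{proof}

The theorem applies with $r=1$ to a K3 surface containing a smooth rational curve. It applies with $r=2$ to the Hilbert schemes of $m\ge2$ points on such a surface. Both closedness conjectures therefore fail in every positive even dimension.

\end{document}
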